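# Exact Localization Threshold of a Slowly Rocked Inertia Ratchet with Quenched Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localization threshold of a deterministic rocking ratchet with bounded quenched disorder is determined rigorously for slow driving and arbitrary particle mass. Below the threshold every trajectory is ballistic. Above it the particle is confined with probability one, and its range has an exponential tail, so the localization is not of Golosov type. The threshold is positive for light particles and exactly zero beyond a finite mass. Consequences for particle separation are discussed.

---

A rocking ratchet turns an unbiased periodic force into directed motion. When the particle has inertia, this motion can be chaotic and can reverse its direction even without thermal noise [1,2]. Real substrates are not exactly periodic, so it matters how much frozen disorder the current can withstand.

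Popescu *et al.* found that quenched disorder makes an overdamped ratchet diffusive [3]. Arizmendi, Family and Salas-Brito [4] then simulated the inertial case and saw both current and diffusion vanish above a disorder threshold. They compared this with the Golosov phenomenon, in which a narrow packet wanders into ever deeper valleys [5,6]. Their preliminary results indicated a threshold that grows with the mass, and they proposed a sieve that retains the lighter particles.

Later work explained overdamped localization by finite traps. Zarlenga *et al.* located the first traps numerically in stretches of constant random force [7]. Exponential trapping statistics were reported for Gaussian disorder, where arbitrarily strong obstacles occur [8]. Denisov *et al.* solved an overdamped random sawtooth model [9]. These arguments do not give the threshold for a massive particle in bounded disorder, whose trajectories can overtake one another. To our knowledge, neither its value nor the nature of the localized phase has been established.

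The purpose of this paper is to settle both questions for slow driving, at every mass. The mechanism involves canards, which are solutions that linger on an unstable equilibrium and are a known source of complex dynamics in slowly driven systems [10,11]. Canards create stable orbits with no drift, and weak disorder eventually steers the particle into one of them.

The equation of motion is that of Ref. [4],

$$
\epsilon\ddot x+\gamma\dot x=F(x)+\Gamma\sin\omega t+\alpha\,\xi(x),\qquad F(x)=\cos x+\mu\cos 2x=-U'(x), \tag{1}
$$

with $\epsilon,\gamma>0$. As in Ref. [7], $\xi(x)=\xi_n$ on the *cell* $[2\pi n,2\pi(n+1))$, and the $\xi_n$ are independent and uniform on $[-1,1]$. The sequence $f_n=\alpha\xi_n$ is the *environment*. We assume

$$
0<\mu\le\tfrac14,\qquad 1-\mu<\Gamma<1,\qquad 0\le\alpha<1+\mu-\Gamma . \tag{2}
$$

This range contains the values of $\mu,\Gamma,\alpha$ used for the moments in Ref. [4].

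At a cell boundary, the force on a particle at rest is positive on both sides. A trajectory therefore meets a boundary either transversally or along a strictly convex arc. Hence solutions are unique and depend continuously on the initial state and on the $f_n$. Every solution enters the strip $|\dot x|\le V=3/\gamma$, which the flow maps into its interior. We work in this strip unless stated otherwise, and write $T=2\pi/\omega$.

To state the result, freeze the *tilt* $g=f_n+\Gamma\sin\omega t$. By (2), $g>-1-\mu$. For $g<1-\mu$, each cell contains a stable equilibrium, the *well*, followed by a *saddle*. For motion in direction $\pm$, put $y=\pm x$, $h=\pm g$ and $F_\pm=\pm F$. While $w=\dot y>0$, the kinetic energy $E=\epsilon w^2/2$ obeys

$$
\frac{dE}{dy}=F_\pm(y)+h-\gamma\sqrt{2E/\epsilon}. \tag{3}
$$

As recalled in Lemma 1, there is a positive $2\pi$-periodic solution $w_h$, the *running solution*, exactly when $h$ exceeds a retrapping force $r_\pm$. Its mean speed is $u_\pm(h)=1/\langle 1/w_h\rangle$, where brackets denote the average over $y$. Put $u_\pm(h)=0$ for $h\le r_\pm$.

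Let $\alpha_0=\Gamma-(1-\mu)$. For a constant force $f>-\alpha_0$, the wells disappear at the phase $\theta_f=\arcsin[(1-\mu-f)/\Gamma]$. Define

$$
d_+(f)=\int_{\theta_f}^{3\pi/2}u_+(f+\Gamma\sin\theta)\,d\theta,\qquad
d_-(f)=\int_0^{2\pi}u_-(-f-\Gamma\sin\theta)\,d\theta . \tag{4}
$$

In units of $1/\omega$, these will be the shortest forward run and the longest backward run in one cycle. Finally, let

$$
\alpha_c=\sup\Big(\{0\}\cup\{a\in[0,\alpha_0):\ d_+(-a)>d_-(-a)\}\Big). \tag{5}
$$

**Theorem.** *Fix $\epsilon,\gamma>0$ and parameters satisfying (2), with $\alpha\ne\alpha_c$. There is $\omega_0>0$ such that (a) and (b) hold for $0<\omega<\omega_0$.*

*(a) If $\alpha<\alpha_c$, every solution in every environment satisfies*

$$
\liminf_{t\to\infty}\frac{x(t)}t\ \ge\ \frac{d_+(-\alpha)-d_-(-\alpha)}{4\pi}>0 .
$$

*(b) If $\alpha>\alpha_c$, there are $C,c>0$, depending on $\omega$ and the other parameters, such that for each initial state in the strip*

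$$
\mathbb P\Big(\sup_{t\ge0}|x(t)-x(0)|>R\Big)\le Ce^{-cR}.
$$

*(c) One has $\alpha_c=\alpha_0$ for $\epsilon\le\gamma^2/(4+8\mu)$, and $\alpha_c=0$ for all sufficiently large $\epsilon/\gamma^2$. For $\mu=1/4$ and $\Gamma=0.8955$, $0.8967$ or $0.9245$, the condition $\epsilon\ge20\gamma^2$ suffices for $\alpha_c=0$.*

The last statement includes the mass and the three amplitudes studied in Ref. [4].

We begin with the frozen equation. Its phase portrait is that of the damped pendulum with constant torque [12], and we include the short proof for our force. A *complete* solution is one with bounded velocity on the whole time axis. The *separatrix* is the branch of a saddle's unstable manifold that leaves in the chosen direction.

**Lemma 1.** *There are $r_+\in(0,1-\mu]$ and $r_-\in(0,1+\mu]$ with the following properties.*

*(a) The running solution exists exactly for $h>r_\pm$. It is unique, strictly increasing in $h$, and satisfies $\gamma\langle w_h\rangle=h$. The function $u_\pm$ is continuous.*

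*(b) If saddles exist and $h\ge r_\pm$, the separatrix has positive speed before the next saddle. If $h>r_\pm$, it passes that saddle and never stops.*

*(c) If $h<r_\pm$, no complete solution crosses or converges to a saddle while moving in direction $\pm$.*

*Proof.* The right side of (3) decreases in $E$ and increases in $h$. Solutions are therefore ordered, and the gap between two of them decreases.

(a) Averaging (3) gives $\gamma\langle w_h\rangle=h$, hence uniqueness. A running solution has multiplier less than one, so it persists under small changes of $h$. Large constants are supersolutions. A nonnegative periodic solution at $h$ is a strict subsolution at any $h'>h$, and so yields a running solution at $h'$. If $F_\pm+h>0$, small positive constants are subsolutions. Thus running solutions exist on a half-line $(r_\pm,\infty)$, with the stated upper bounds on $r_\pm$.

As $h\downarrow r_\pm$, the energies decrease to a periodic solution $E\ge0$, which must have a zero $y_0$. There $F_\pm+r_\pm=0$, so $E(y)\le C(y-y_0)^2$ for $y\ge y_0$. Hence $u_\pm(h)\to0$. If $r_\pm$ were zero, averaging would give $E\equiv0$, which is impossible.

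(b) Let $y_0$ be a saddle and $E_h\ge0$ the periodic solution. Suppose the separatrix first stops at $y_1\in(y_0,y_0+2\pi]$. Then $F_\pm+h<0$ on $(y_1,y_0+2\pi)$. The decreasing gap gives

$$
E_h(y_1)\le E_h(y_0)=E_h(y_0+2\pi)\le E_h(y_1).
$$

The last inequality is strict if $y_1<y_0+2\pi$, and the first is strict if $h>r_\pm$. This proves the claim up to the next saddle. Ordering handles the later cells.

(c) Follow such a solution backward from the saddle. If its speed falls to zero at a finite position, comparison shows that the preceding separatrix reaches the next saddle. Iterating (3) then gives a nonnegative periodic solution. Otherwise $E(y-2\pi k)$ is bounded and monotone in $k$, and again converges to a nonnegative periodic solution. Both cases force $h\ge r_\pm$. ∎

In particular, $d_+$ is continuous, positive and strictly increasing, while $d_-$ is continuous and nonincreasing.

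We next let the tilt vary. A *scaled* distance is a distance multiplied by $\omega$, and $o(1)$ refers to $\omega\to0$.

**Lemma 2.** *Put $h(\theta)=\pm(f+\Gamma\sin\theta)$, and let $\Delta y$ be the displacement over a phase interval of length at most $2\pi$. The following bounds are uniform over solutions and environments.*

*(a) If $\pm f_n\le\pm f$ in the cells visited, then $\omega\Delta y\le\int u_\pm(h(\theta))\,d\theta+o(1)$.*

*(b) Suppose $\pm f_n\ge\pm f$ in those cells. If $h(\theta)\ge h_1$ for a fixed $h_1>r_\pm$, and initially $\dot y\ge w_{h_1}(y)$, then $\omega\Delta y\ge\int u_\pm(h(\theta))\,d\theta-o(1)$.*

*Proof.* For fixed $h'>r_\pm$, let $Z=\epsilon(\dot y^2-w_{h'}^2)/2$. If $\tilde h$ is the actual tilt in the chosen direction, then while $\dot y>0$,

$$
\frac{dZ}{dy}=\tilde h-h'-\gamma(\dot y-w_{h'}). \tag{6}
$$

Fix $\nu>0$. If $\tilde h\le h'-\nu$, then $\dot y\le w_{h'}$ holds after a bounded time and persists. If $\tilde h\ge h'+\nu$ and the speed has a positive lower bound, the same is true of $\dot y\ge w_{h'}$. In (b), Eq. (6) preserves $\dot y\ge w_{h_1}$, which supplies that lower bound.

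Partition the phase interval and apply these comparisons on each piece, taking $h'$ just above $r_\pm$ where $h(\theta)\le r_\pm$. Let $\omega\to0$, and then let the mesh and $\nu$ tend to zero. ∎

*Proof of Theorem (a).* Once the tilt exceeds $1-\mu+\nu$, the forward speed acquires a positive lower bound within a bounded time. By (6), Lemma 2(b) then applies until the tilt is close to $r_+$. So if all $f_n\ge f$, each cycle contains a forward run of scaled length at least $d_+(f)-o(1)$. By Lemma 2(a), the rest of the cycle loses at most $d_-(f)+o(1)$. Take $f=-\alpha$ and sum over cycles. ∎

For part (b), we need to know when a particle settles in a well. Suppose that, as $\omega\to0$, translates of solutions converge on compact time intervals to a frozen solution that tends to a well. A quadratic Lyapunov function then keeps them near the moving well until the tilt is within $o(1)$ of $1-\mu$. We call such solutions *captured*. Put $\tau=\omega^{-1/2}$.

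**Capture rule.** *Suppose a solution has been in the strip for a time $\tau$, in a locally constant environment. If $x\in2\pi\mathbb Z$ when the tilt is in a fixed compact subset of $(-r_-,r_+)$, then the solution is captured.*

Indeed, every limit is a complete frozen solution. By Lemma 1(c), it stays between two saddles and converges to neither, so it converges to the well. The same argument allows force perturbations that tend uniformly to zero.

For a given $f$, let $t_k$ be the successive times at which $f+\Gamma\sin\omega t$ decreases through zero, and let $t_k'$ be the next zero after $t_k$. Write

$$
X_k=x(t_k),\qquad Y_k=x(t_k'),\qquad A_k=\omega(X_k-Y_k),\qquad B_k=\omega(X_{k+1}-Y_k).
$$

A continuous one-parameter family of solutions *sweeps* a cell at $t_k$ if $X_k$ goes from one end of the closed cell to the other while staying in it. The environment may vary continuously along the family.

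**Lemma 3.** *Let $f$ range over a compact subset of $(-\alpha_0,\alpha)$, and let $\eta>0$. For small enough $\delta$ and $\omega$, the following hold whenever all $|f_n-f|\le\delta$ and the solutions have already spent a time $\tau$ in the strip.*

*(a) $A_k\le d_-(f)+\eta$ and $B_k\ge d_+(f)-\eta$.*

*(b) If $X_k\in2\pi\mathbb Z$, then $\omega|x(t)-X_k|\le\eta$ on $[t_k,t_k']$. If $Y_k\in2\pi\mathbb Z$, then $B_k\le d_+(f)+\eta$.*

*(c) A family that sweeps a cell at $t_k$ has a member with $A_k\ge d_-(f)-\eta$.*

*Proof.* Parts (a) and (b) follow from Lemma 2 and the capture rule. In (c) we may assume $d_-(f)>0$.

By Lemma 1(c), complete solutions at zero tilt lie in the set $\epsilon\dot x^2/2+U\le\max U$. As $\omega,\delta\to0$, the curve formed by the family at $t_k$ approaches this set. Near the saddle, the set is a double cone that contains the unstable direction and excludes the stable one.

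Take a small rectangle around the saddle with sides along the eigendirections. Make it long enough in the stable direction that the cone meets only its two exit sides. The curve must pass through the neck of the cone, so it contains an arc in the rectangle that joins the exit sides.

Move the rectangle with the saddle until the time $t_*$ at which the backward tilt reaches $r_-+\nu$. For small $\omega$ and $\delta$, the flow stays transverse to its sides. Leaving on the left before $t_*$ and leaving on the right before $t_*$ are disjoint open conditions on the arc. A boundary point of the first set stays in the rectangle and reaches the left side exactly at $t_*$. This is Ważewski's argument [13].

As $\omega,\delta\to0$, these solutions, centered at $t_*$, converge to the backward separatrix. By Lemma 1(b) and Eq. (6), after a bounded time they satisfy $\dot y>w_{h_1}$ with $h_1=r_-+\nu/2$. Lemma 2(b) gives the claim when $\nu$ is small. ∎

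We now construct a trap in the main case $\alpha_c<\alpha\le\alpha_0$. In this range, almost surely every well disappears once per cycle.

Choose $f_0\in(-\alpha,-\alpha_c)$ and set

$$
d=d_+(f_0)>0,\qquad D=d_-(f_0)-d>0,\qquad \kappa=\min(d,D)/100 .
$$

Here $f_0$, and $f_1$ below, denote two constant forces. Choose $f_1\in(f_0,0)$ so that $d_\pm$ vary by less than $\kappa$ on $[f_0,f_1]$. Choose $\eta>0$ with $20\eta<d_+(f_1)-d$. Take $\delta$ as in Lemma 3, small enough that $2\delta<\min(r_+,r_-)$ and $[f_0-\delta,f_1+\delta]\subset(-\alpha,\alpha)$.

Fix an integer $q\ge2$ with $D/(q-1)\le d/2$. For small $\omega$, choose a $q$-periodic sequence of closed cells $I_k$, with centers $c_k$, whose scaled steps $\Delta_k=\omega(c_{k+1}-c_k)$ satisfy

$$
\Delta_0=-D+8\eta+O(\omega),\qquad 0<\Delta_k\le d/2\quad(1\le k<q).
$$

Let $G\in2\pi\mathbb Z$ lie at scaled distance $d+3\kappa+O(\omega)$ to the left of $I_2$. Since $B_k-A_k=\omega(X_{k+1}-X_k)$, Lemma 3 gives three facts for constant environments $f\in[f_0,f_1]$.

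1. If $X_k\in I_k$ and $X_{k+1}\in I_{k+1}$, then $A_k>\eta$, so $X_k$ is interior to $I_k$.
2. If $X_2\in I_2$, then $Y_1\ne G$.
3. At $f=f_1$, the step from $I_0$ to $I_1$ is impossible, because $B_0-A_0\ge-D+18\eta$.

The next result applies the principle that periodic orbits of an area-contracting map cannot be destroyed without producing attractors [14,15]. We give a direct proof that needs no genericity assumption.

**Proposition 1.** *For each small $\omega$, some constant environment $f\in[f_0,f_1]$ has an asymptotically stable $qT$-periodic solution $p$ with $X_k\in I_k$ for all $k$ and $Y_1>G$.*

*Proof.* Let $P$ be the period map at time $t_0-\tau$. Let $K$ consist of the pairs $(f,z)$ for which $z$ is fixed by $P^q$, all $X_k\in I_k$, and $Y_1\ge G$. This set is compact. By facts 1 and 2, it is relatively open among all fixed points. By fact 3, it is empty at $f_1$.

*A subset of index $-1$ at $f_0$.* For a state $z$ in the strip at time $t_k-\tau$, write $X(z),Y(z)$ for $X_k,Y_k$. Write $I_k=[a,b]$, and take $G_k\in2\pi\mathbb Z$ at scaled distance $d+3\eta+O(\omega)$ to the left of $I_{k+1}$. Lemma 3 shows:

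- If $X\in\{a,b\}$, then $Y>G_k$ and $Pz$ lies to the right of $c_{k+1}+\eta/\omega$.
- If $Y=G_k$, then $Pz$ lies to the left of $c_{k+1}-\eta/\omega$.
- Every path sweeping $I_k$ contains a point with $Y<G_k$.

Let $O_k$ be the union of those components of the relatively open set

$$
\{X>b\}\cup\{X>a,\ Y>G_k\}
$$

that meet $\{X\ge b\}$. By the first and third properties, $O_k$ contains $\{X\ge b\}$ and its boundary misses $\{X=a\}$. Its boundary in the strip therefore lies in $\{Y=G_k\}$.

Define $\tilde P_k$ by changing only the position component of $P$. Set that component to $c_{k+1}-\eta/\omega$ outside $O_k$, and to $c_{k+1}+\eta/\omega$ on $\{X\ge b\}$. Elsewhere, truncate the true position to the interval between these two values. The first two properties make $\tilde P_k$ continuous.

Consider $\tilde P=\tilde P_{q-1}\circ\dots\circ\tilde P_0$ on the rectangle $|x-c_0|\le\eta/(2\omega)$, $|\dot x|\le V$. Since $|X(z)-x|\le V\tau=o(1/\omega)$, the map pushes both vertical sides outward. It pushes both horizontal sides inward. Its fixed-point index is therefore $-1$.

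Once an orbit of these maps takes an extreme position value, it keeps doing so and cannot return to the rectangle. Hence $\tilde P=P^q$ near each fixed point in the rectangle. These fixed points belong to $K$, since $G_1>G$.

*Existence of a stable point.* The Jacobian of $P^q$ is $J=e^{-q\gamma T/\epsilon}<1$. Suppose no point of $K$ is asymptotically stable. Then $K$ splits into two compact, relatively open parts, on which the trace of $DP^q$ is at most $-(1+J)$ and at least $1+J$, respectively. By continuation to $f_1$, each part has total index zero. Every point in the first part has index $+1$, so that part is empty.

The fixed points in the second part are isolated for each $f$. Indeed, $P^q$ is analytic and $I-DP^q$ has rank at least one. Near a nonisolated fixed point, the fixed set is therefore an analytic arc. By compactness these arcs would contain a Jordan curve. Its interior would be invariant, contradicting $J<1$.

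A point with trace greater than $1+J$ has index $-1$. A point with trace $1+J$ has multipliers $1$ and $J$, and its index is that of the map on its center manifold. This index is $+1$ only if the point attracts from both sides, in which case it is asymptotically stable. So all indices are nonpositive. Their sum is zero, so each is zero, contradicting the subset of index $-1$. ∎

Fix this $f$ and $p$. A stable orbit causes localization only if incoming particles can reach it, which we show next. Call a solution *trapped* if it converges to an asymptotically stable periodic solution.

**Proposition 2.** *Consider a continuous family of solutions whose environments lie within $\delta$ of $f$ and equal $f$ to the right of a fixed cell. Suppose that, at least a time $\tau$ after the start, two members have values of $X_k$ differing by at least $4\pi$. Then some member is trapped.*

*Proof.* Some subfamily sweeps a cell. By Lemma 3(b,c), it contains two members with $Y_k\in2\pi\mathbb Z$ and with $A_k$ equal to $2\kappa+O(\omega)$ and $10\kappa+O(\omega)$. Both have $|B_k-d_+(f)|\le\eta$. A subfamily between them therefore sweeps a cell at $t_{k+1}$, at least $d/(2\omega)$ farther to the right.

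Repeating this step moves a sweeping family arbitrarily deep into the constant region. It remains to show that, in the constant environment $f$, any sweeping family contains a trapped member that stays within a uniformly bounded distance of the swept cell. By translation, assume it sweeps $I_1$ at $t_1$.

*A path in the basin.* Put $s=t_1'-\tau$, and let $z_p$ be the state of $p$ at time $s$. Its basin under the time-$qT$ map is open, connected and invariant in the whole plane. Since $J<1$, the basin has infinite area.

Follow a path in the basin from $z_p$ while it remains in the strip. The conditions $Y_1\ge G$ and $X_k\in I_k$ for all $k\ge2$ are closed along the path. They are also open, by facts 1 and 2 and locally uniform convergence to $p$. So they persist. They imply $d-\eta\le B_1\le d+3\kappa+o(1)$, and hence

$$
d/2-\kappa\le\omega\,(c_1-x(s))\le d+4\kappa . \tag{7}
$$

As the basin is unbounded, it contains a path $\mathcal C$ from $z_p$ to one of the lines $\dot x=\pm V$, lying in the strip and in the band (7). Solutions starting on $\mathcal C$ follow the cells $I_k$ forever, so they stay in a fixed bounded region.

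*A translate of the family meets $\mathcal C$.* Choose a member $\ell$ with $X_1\in2\pi\mathbb Z$ and a member $e$ with $A_1\ge d_-(f)-\eta$. Restrict the family to the arc between them. Put

$$
M(t)=\int_{\omega t_1}^{\omega t}u_-(-f-\Gamma\sin\theta)\,d\theta .
$$

On $[t_1,s]$, Lemmas 2(a) and 3(b) give

$$
-M(t)-\eta\le\omega(p-c_1)\le\eta,\qquad
\omega|\ell-c_1|\le2\eta,\qquad
\omega(e-c_1)\le-M(t)+3\eta .
$$

For the last bound, apply Lemma 2(a) on $[t,t_1']$.

Take $j\in2\pi\mathbb Z$ with $\omega j=10\kappa+O(\omega)$. Then $\ell+j>p$ and $e-j<p$ throughout $[t_1,s]$. At time $s$, both $\ell\pm j$ lie to the right of the band (7), and both $e\pm j$ lie to its left.

For the family shifted by $+j$, let $\varphi$ be the continuous polar angle of $(x-p,\dot x-\dot p)$, chosen in $(-\pi/2,\pi/2)$ at $t_1$. This vector never vanishes, by uniqueness. It crosses the vertical axis only clockwise, because its second component is the derivative of its first.

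At time $s$, the end $\ell+j$ still has $|\varphi|<\pi/2$. The end $e+j$ has passed $p$, so it has $\varphi<-\pi/2$. The arc therefore has nonzero intersection number with the downward vertical ray from $z_p$.

For the family shifted by $-j$, choose $\varphi\in(\pi/2,3\pi/2)$ at $t_1$. The end $e-j$ stays in that interval, while $\ell-j$ finishes with $\varphi<\pi/2$. This arc has nonzero intersection number with the upward ray.

Extend $\mathcal C$ vertically to infinity, away from the strip. Within the band (7), the extended path can be deformed to one of the two rays. The deformation avoids the endpoints of both arcs, and the arcs avoid $z_p$. Hence the corresponding arc meets the extended path. Since the arcs lie in $|\dot x|<V$, it meets $\mathcal C$ itself. A member of the original family thus converges to $p-j$ or $p+j$, with the required bound. ∎

We turn to the disorder encountered along a trajectory. Forces in cells that the particle has not yet visited are independent of its past. We show that they can trap it whatever its state on arrival.

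Fix a direction and a constant force $\hat f$. A time and a velocity at $x=0$ form an *entry state* if the corresponding solution in the constant environment $\hat f$ has $y\le0$ and $|\dot y|\le V$ during the preceding time $\tau$. Modulo $T$, the entry states form a compact set.

**Lemma 4.** *Consider a convergent sequence of entry states and constants $\hat f$ as $\omega\to0$, with times measured by their phases. Let $h$ be the limiting tilt in the chosen direction.*

*(i) If $h<r_\pm$, the limiting solution is the separatrix of the last saddle before the origin, and it converges to the well of cell $0$.*

*(ii) If $h\ge r_\pm$, raise the tilt on $y>0$ by any small $\sigma>0$. The resulting frozen solution never stops, and eventually $\dot y>w_{h_1}(y)$ for some $h_1\in(r_\pm,h+\sigma)$.*

*Proof.* The limit is complete, with $y(0)=0$ and $y(t)\le0$ for $t\le0$. We claim that $\dot y>0$ for $t<0$.

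Otherwise $\dot y(t')<0$ for some $t'<0$, since the solution is not an equilibrium. The supremum $y_*\le0$ of $y$ before $t'$ is attained or approached with vanishing velocity. Mechanical energy strictly decreases, so the particle cannot reach $y_*$ after $t'$. This contradicts $y(0)=0$.

Thus, if saddles exist, the solution lies on or above the separatrix from the last saddle. If they do not exist, the frozen force is nonnegative everywhere, so the direction is forward and (ii) follows from (6).

In case (i), Lemma 1(c) shows that the solution is the separatrix and does not reach the next saddle. It lacks the energy to return to the previous one, so it converges to the well between them.

In case (ii), Lemma 1(b) and comparison show that the raised tilt carries it past the next saddle with positive speed. Apply Lemma 1(b) at tilt $h+\sigma$, and then (6). ∎

**Proposition 3.** *Let $\alpha>\alpha_c$ and let $\omega$ be small. For each direction there is a reference environment on $y<0$, equal to a constant $\hat f$ in the nearest $VT$ cells, with the following property. Every entry state is trapped for some choice of the environment on $y>0$. All forces used lie in $(-\alpha,\alpha)$.*

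*Proof.* In each case we argue along a hypothetical sequence of failures with $\omega\to0$. After passing to a subsequence, Lemma 4 applies. Let $\theta_0$ be the limiting entry phase. First suppose $\alpha\le\alpha_0$.

*Forward entry.* Take any constant $\hat f\in[f-\delta/2,f+\delta/2]$ on $x<0$. Put $\hat f+\sigma$ in cells $0\le n\le VT$ and $f$ beyond them, where $0\le\sigma\le\delta/2$.

In case (i), the particle is captured in cell $0$ for all sufficiently small fixed $\sigma$. After its next forward run,

$$
\omega X_k=d_+(\hat f+\sigma)+o(1).
$$

In case (ii), for $\sigma>0$ it runs immediately, and

$$
\omega X_k=\int_{\theta_0}^{\omega t_k}u_+(\hat f+\sigma+\Gamma\sin\theta)\,d\theta+o(1).
$$

Both leading terms increase strictly with $\sigma$. Proposition 2 therefore supplies a trapped member.

*The reference environment for backward entry.* Here case (i) needs more work, because the particle only touches the new cell and falls back into cell $0$. To reach $x=0$ from the saddle $x_s$ of that cell, it needs $\int_0^{x_s}(F+g)\,dx<0$. This fails for $g$ near $1-\mu$. So there is a fixed $g_1\in(0,1-\mu)$ that exceeds all such tilts by a positive margin.

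Let $\Omega$ be a small fixed disc around the well of cell $0$, at the phase where the tilt rises through $g_1$. Every solution in case (i) subsequently passes through $\Omega$. We construct an environment that traps all of $\Omega$.

In a constant environment $\hat f$, start a solution at the center of $\Omega$. When the tilt has fallen to $r_+-\nu$, its scaled position is $d_+(\hat f)+o(1)$. By continuity, some $\hat f\in[f-\delta/2,f+\delta/2]$ makes this position equal to $2\pi m$, with $m\ge1$. The solution is then captured in cell $m$.

We claim that the period map, followed by translation through $-2\pi m$, contracts $\Omega$ into itself. While the tilt rises from $g_1$ halfway to $1-\mu$, distances in $\Omega$ shrink by a factor $e^{-b/\omega}$, where $b>0$ does not depend on $\nu$.

For the rest of the cycle, consider the linearization along the central solution. The two transitions, where the tilt passes $1-\mu$ upward and $r_+$ downward, occupy phase intervals of length $O(\nu)$. They contribute growth at most $e^{C\nu/\omega}$.

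Outside these intervals and bounded transients, the solution approaches a frozen well or running solution, by capture and (6). The linearized flows of those frozen solutions are uniformly bounded for fixed $\nu$: wells are stable, and running solutions have multipliers $1$ and less than $1$. Dividing time into windows of large fixed length shows that this part contributes growth $e^{o(1/\omega)}$.

Choose $\nu$ so that the linearized growth over every subinterval is at most $e^{b/(4\omega)}$. Variation of constants then gives a Lipschitz constant at most $2e^{-3b/(4\omega)}$ for the nonlinear map. Its relative error is $O(Te^{-b/(2\omega)})$, which tends to zero. The center returns to within $o(1)$ of itself, so the claim follows.

All solutions from $\Omega$ therefore converge uniformly to a solution with $x^\sharp(t+T)=x^\sharp(t)+2\pi m$. Its first arrival at the origin is a forward entry state. By the forward case, some environment on $x>0$ traps it.

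Place that environment after $Nm$ cells of force $\hat f$. For large $N$, all solutions from $\Omega$ approach it as close to $x^\sharp$ as we wish. Basins are open, so they are all trapped. This is our reference environment. With force $\hat f$ on $x<0$, it settles case (i).

*Backward entry in case (ii).* Put $\hat f-\sigma$ on $x<0$, and define

$$
W(\sigma)=\int_{\theta_0}^{\omega t_k'}u_-(\sigma-\hat f-\Gamma\sin\theta)\,d\theta ,
$$

which increases strictly with $\sigma$. For $\sigma=0$, Lemma 2 gives

$$
\omega X_{k+1}\ge-W(0)+d_+(\hat f)-o(1).
$$

For $\sigma\in[\delta/4,\delta/2]$, we have $\omega Y_k=-W(\sigma)+o(1)$. Some such $\sigma$ therefore gives $Y_k\in2\pi\mathbb Z$. That solution is captured and stays in its well at least until the phase $\theta_{\hat f}-o(1)$, so

$$
\omega X_{k+1}\le-W(\sigma)+d_+(\hat f)+o(1).
$$

These two values of $X_{k+1}$ differ by order $1/\omega$, and Proposition 2 applies.

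*The case $\alpha>\alpha_0$.* Take a constant reference force $\hat f\in(-\alpha,-\alpha_0)$, and put $\hat f\pm\sigma$ on $y>0$ with $\sigma$ small. Wells now persist throughout the cycle. The period map contracts a small disc around each well into itself, so captured solutions are trapped. This settles case (i).

In case (ii), the limiting scaled position at the next zero of $\hat f+\Gamma\sin\omega t$ varies strictly with $\sigma$. Some $\sigma$ therefore puts the particle in $2\pi\mathbb Z$, where it is captured. ∎

*Proof of Theorem (b).* An asymptotically stable periodic solution has a compact neighborhood that an iterate of the period map sends into its interior. A trapped solution therefore remains confined after small changes of its initial state and of the finitely many relevant forces.

By compactness of the entry states, finitely many of the environments in Proposition 3 suffice. Moreover, as the forces behind a particle tend to $\hat f$, its possible states of first arrival approach the set of entry states.

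Consequently there are $L$ and $\delta'>0$ with the following property. Suppose the first $L$ forces of a block of $2L$ cells are within $\delta'$ of the reference environment. When the particle first reaches the midpoint, its state selects one of finitely many sequences of $L$ forces. If the remaining forces are within $\delta'$ of that sequence, the particle never leaves the block.

Each requirement has probability at least some $\rho>0$. When the particle first reaches either half of the block, the forces in that half are independent of its past. Its conditional probability of crossing the block is therefore at most $1-\rho^2$. The probability of crossing $N$ successive blocks is at most $(1-\rho^2)^N$. Apply this in both directions. ∎

It remains to examine the dependence on the mass.

*Proof of Theorem (c).* Let $\epsilon\le\gamma^2/(4+8\mu)$ and $0<h<1+\mu$. Choose a zero $y_0$ of $F_-+h$. Since $|F'|\le1+2\mu$, the speed $\gamma(y_0-y)/(2\epsilon)$ gives a supersolution of (3) for $y<y_0$. A running solution would lie below it far to the left, and would have to vanish at $y_0$. Thus $r_-=1+\mu$. It follows that $d_-(-a)=0$ for $0\le a<\alpha_0$, and $\alpha_c=\alpha_0$.

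For large mass, it suffices to show $d_-(0)>d_+(0)$. Since $u_+(h)\le\langle w_h\rangle=h/\gamma$ for running solutions,

$$
\gamma d_+(0)\le\Gamma+\sqrt{\Gamma^2-(1-\mu)^2}. \tag{8}
$$

Let $U_-'=-F_-$. The oscillation of $U_-$ is at most $2\sqrt{1+\mu^2}$. Put $\beta^2=4\gamma^2\sqrt{1+\mu^2}/\epsilon$. For $h>\beta$, the function

$$
\frac{\epsilon h^2}{2\gamma^2}-(U_--\min U_-)
$$

is a positive subsolution of (3). Hence $w_h$ exists and $\gamma^2w_h^2\ge h^2-\beta^2$.

Multiplying (3) by $E'$ and averaging gives $\langle E'^2\rangle=\langle F_-E'\rangle$, so $\langle E'^2\rangle\le(1+\mu^2)/2$. Wirtinger's inequality yields $\operatorname{Var}(w_h^2)\le2(1+\mu^2)/\epsilon^2$. Averaging over two independent positions, with speeds $w$ and $\tilde w$, we obtain

$$
\langle w_h\rangle\langle 1/w_h\rangle-1
=\frac12\Big\langle\frac{(w-\tilde w)^2}{w\tilde w}\Big\rangle
\le\frac{\operatorname{Var}(w_h^2)}{4\min w_h^4}.
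$$

Therefore

$$
\gamma u_-(h)\ge h\,\psi(h),\qquad
\psi(h)=\Big[1+\frac{\beta^4}{32(h^2-\beta^2)^2}\Big]^{-1}\qquad(h>\beta). \tag{9}
$$

As $\epsilon/\gamma^2\to\infty$, this gives $\gamma d_-(0)\to2\Gamma$, which exceeds the right side of (8).

For $\mu=1/4$ and $\epsilon\ge20\gamma^2$, we have $\beta^2\le\sqrt{17}/20$. At $h=0.5,\ 0.55,\ 0.6,\ 0.7$, the increasing function $\psi$ exceeds $0.59,\ 0.87,\ 0.94,\ 0.98$, respectively. Inserting this step function into (4) gives

$$
\gamma d_-(0)\ge2\Big[0.59\sqrt{\Gamma^2-0.5^2}+0.28\sqrt{\Gamma^2-0.55^2}
+0.07\sqrt{\Gamma^2-0.6^2}+0.04\sqrt{\Gamma^2-0.7^2}\Big].
$$

For $\Gamma=0.8955$ and $0.8967$, this exceeds $1.40$, while (8) is below $1.39$. For $\Gamma=0.9245$, it exceeds $1.475$, while (8) is below $1.47$. ∎

These results give a definite rule for particle separation. Fix any $0<\alpha<\alpha_0$ and two species, one in each mass range of part (c). At sufficiently low frequency, every light particle crosses a sample of any length. The probability that a heavy particle crosses decays exponentially with that length. The slowly rocked sieve thus retains the heavy species, the opposite of the ordering proposed in Ref. [4].

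This does not contradict the finite-time simulations of that work. Our frequency bound $\omega_0$ depends on $\alpha$ and the other parameters, and we have not shown that it reaches the simulated value $\omega=0.1$. The proof also gives no useful estimate of the localization length. It uses finely tuned stretches of disorder, which a run of 800 periods may never encounter.

To conclude, Eq. (5) gives the localization threshold of the slowly rocked ratchet at every mass. It balances the shortest forward run against the longest backward run, and it vanishes beyond a finite mass. Above it, all disorder-averaged moments of the displacement stay bounded, so current and diffusion vanish and no Golosov wandering occurs. The localization length, the borderline case $\alpha=\alpha_c$, and the threshold at moderate frequency remain open.
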